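# A short proof of the Löwenheim–Skolem theorem for accessible categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lieberman, Rosický and Vasey proved that, if the singular cardinal hypothesis holds above some cardinal, every large accessible category has objects of all internal sizes of sufficiently high cofinality. We give a direct one-page proof of a stronger form of their underlying ZFC theorem. An elementary example shows that their cofinality restriction and their set-theoretic hypothesis are both necessary. In particular, there is in ZFC a large accessible category that is not LS-accessible, which answers a question of Beke and Rosický. We also give a short proof of their filtration theorem that removes the retract from its statement.

## 1. Introduction

Categories are locally small, and $\mu$ always denotes an infinite regular cardinal. For regular $\theta$, an object $M$ of $\mathcal K$ is *$\theta$-presentable* if $\mathcal K(M,-)$ preserves $\theta$-directed colimits. The least such $\theta$ is the *rank* of $M$. An object of rank $\lambda^+$ has *internal size* $\lambda$. If the rank is a limit cardinal, the internal size is the rank itself.

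The category $\mathcal K$ is *$\mu$-accessible* if it has $\mu$-directed colimits and a small full subcategory $\mathcal A$ of $\mu$-presentable objects such that every object is a $\mu$-directed colimit of objects of $\mathcal A$. We fix such an $\mathcal A$ and put
$$\kappa=\mu+|\operatorname{Mor}\mathcal A|.$$
We call $\mathcal K$ *large* if it has a proper class of non-isomorphic objects. It is *LS-accessible* if it has objects of all sufficiently large internal sizes.

A cardinal $\lambda$ is *$\mu$-closed* if $\theta^{<\mu}<\lambda$ for all $\theta<\lambda$. *SCH holds at* a singular cardinal $\lambda$ if $\lambda^{\operatorname{cf}\lambda}=2^{\operatorname{cf}\lambda}+\lambda^+$. *ESCH* is the statement that SCH holds at all sufficiently large singular cardinals.

### Previous results

Beke and Rosický [BR] asked whether every large accessible category is LS-accessible; see also [LRV2, §1] and [V, §4]. The answer is positive for categories with products or coproducts [BR, 4.7]. It is also positive for categories with directed colimits whose morphisms are all monomorphisms [LR, 2.7]. The best general result that I know is the main theorem of Lieberman, Rosický and Vasey.

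**Theorem** ([LRV3, 7.12 and 7.13]). *Let $\mathcal K$ be a large $\mu$-accessible category.*

1. *$\mathcal K$ has an object of rank $\lambda^+$ for every sufficiently large regular $\lambda=\lambda^{<\mu}$.*
2. *There is a regular $\mu'$ such that $\mathcal K$ has an object of rank $\lambda^+$ for every sufficiently large $\mu'$-closed $\lambda$ of cofinality at least $\mu'$.*
3. *Under ESCH, $\mathcal K$ has objects of all internal sizes of sufficiently high cofinality.*

Their proof, the only one I know, has four stages:

- pass to the subcategory of monomorphisms, which is accessible by [LRV1, 6.2];
- represent this subcategory as a $\mu'$-abstract elementary class [BGLRV, §4];
- prove an existence theorem for such classes [LRV3, §6], using [LRV2, §§3–4];
- return to $\mathcal K$ by theorems on preservation and reflection of ranks by accessible functors [LRV3, §7].

They leave open whether (3) holds in ZFC.

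### What is new

**Theorem 1.** *Let $\mathcal K$ be a large $\mu$-accessible category, and let $\lambda>\kappa$ be regular or $\mu$-closed. If $\mathcal K$ is $\lambda^+$-accessible, in particular if $\lambda^{<\mu}=\lambda$, then $\mathcal K$ has an object of rank $\lambda^+$.*

A $\mu$-closed cardinal of cofinality at least $\mu$ satisfies $\lambda^{<\mu}=\lambda$. So Theorem 1 gives (1) and (2), with $\mu'=\mu$ and the explicit threshold $\kappa$. The following corollary contains (3).

**Corollary 2.** *Assume ESCH, and let $\mathcal K$ be a large $\mu$-accessible category. For every sufficiently large $\lambda$, if $\operatorname{cf}\lambda\ge\mu$ or $\mathcal K$ is $\lambda^+$-accessible, then $\mathcal K$ has an object of rank $\lambda^+$.*

The second alternative was proved in [LRV3, 6.11] under the additional assumption that all morphisms are monomorphisms.

Our proof uses none of the four stages. We map all the objects of the construction into one very large object $N$, and measure their growth by their *images* in an underlying set of $N$. These images are nested whether or not the morphisms are monic. The other ingredients are familiar: the argument for raising the index of accessibility ([MP, 2.3.10], [AR, 2.11]), and a strictly increasing chain, as used for monomorphisms in [LRV2, 3.12].

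We also show that the hypotheses are needed.

**Theorem 3.** *For every regular $\mu$ there is a large $\mu$-accessible category $\mathcal C_\mu$, with all morphisms monomorphisms, such that for every $\lambda>2^{<\mu}$,*
$$\mathcal C_\mu\text{ has an object of internal size }\lambda\iff\lambda^{<\mu}=\lambda .$$
*Moreover:*

- *(a) $\mathcal C_{\aleph_1}$ is not LS-accessible.*
- *(b) ESCH is equivalent to the statement that every large accessible category has objects of all internal sizes of sufficiently high cofinality.*

Sections 2 and 3 contain the whole proof of the Lieberman–Rosický–Vasey theorem. Section 4 proves Theorem 3, and Section 5 treats filtrations.

We use three textbook facts.

- **(F1)** For regular $\theta$, the $\theta$-presentable objects are closed under retracts and under existing colimits of diagrams of size $<\theta$ [AR, 1.16].
- **(F2)** If a poset $I$ is a directed union of subsets $J$, then $\operatorname{colim}_I D=\operatorname{colim}_J\operatorname{colim}(D|_J)$ whenever these colimits exist. Both sides have the same universal property.
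- **(F3)** $(\chi^{<\mu})^{<\mu}=\chi^{<\mu}$ for $\chi\ge\mu$ [AR, 2.10].

## 2. Proof of Theorem 1

Define $U:\mathcal K\to\mathbf{Set}$ by
$$UN=\coprod_{A\in\mathcal A}\mathcal K(A,N).$$
This functor preserves $\mu$-directed colimits, and $|UA|\le\kappa$ for $A\in\mathcal A$. We need two standard properties of it.

**Lemma 4.**

- *(a) If $\mathcal K$ is large, the cardinals $|UN|$ are unbounded.*
- *(b) If $\nu=\nu^{<\mu}\ge\kappa$, then $\mathcal K$ is $\nu^+$-accessible, and $|UM|\le\nu$ for every $\nu^+$-presentable $M$.*

*Proof.* (a) Let $EN$ be the presheaf $\mathcal K(-,N)$ on $\mathcal A$. The map $\mathcal K(M,N)\to\operatorname{Nat}(EM,EN)$ is bijective for $M\in\mathcal A$ by the Yoneda lemma. Since $E$ preserves $\mu$-directed colimits, it is bijective for all $M$. Thus $EN$ determines $N$ up to isomorphism. But up to isomorphism there is only a set of presheaves on $\mathcal A$ with at most a given number of elements.

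(b) Write an arbitrary object $M$ as a $\mu$-directed colimit of objects $A_i\in\mathcal A$, $i\in I$. Every subset of $I$ of size $\le\nu$ lies in a $\mu$-directed subset $J$ of size $\le\nu$: adjoin an upper bound for each subset of size $<\mu$, and repeat this $\mu$ times.

So these $J$ form a $\nu^+$-directed family covering $I$. By (F2), $M$ is the $\nu^+$-directed colimit of the objects $M_J=\operatorname{colim}_{i\in J}A_i$. These are $\nu^+$-presentable by (F1), and up to isomorphism there is only a set of diagrams in $\mathcal A$ of size $\le\nu$. Hence $\mathcal K$ is $\nu^+$-accessible. If $M$ is $\nu^+$-presentable, its identity factors through some $M_J$, so $|UM|\le|UM_J|\le|J|\cdot\kappa\le\nu$. ∎

*Proof of Theorem 1.* The "in particular" clause follows from Lemma 4(b). By Lemma 4(a), choose $N$ with $|UN|>2^\lambda$. Write $N$ as a $\lambda^+$-directed colimit of $\lambda^+$-presentable objects $N_i$, $i\in I$, and let $X_i$ be the image of $UN_i\to UN$.

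The sets $X_i$ increase with $i$ and cover $UN$. None equals $UN$, because $|X_i|\le2^\lambda$ by Lemma 4(b) with $\nu=2^\lambda$. Taking upper bounds in $I$ at limit steps, we can therefore choose an increasing sequence $(i_\alpha)_{\alpha\le\lambda}$ with
$$X_{i_\alpha}\subsetneq X_{i_{\alpha+1}}\qquad(\alpha<\lambda).\tag{$*$}$$

*Suppose that $\lambda$ is regular.* Then $M=\operatorname{colim}_{\alpha<\lambda}N_{i_\alpha}$ exists, since $\lambda\ge\mu$, and it is $\lambda^+$-presentable by (F1). If it were $\lambda$-presentable, its identity would factor through some $N_{i_\alpha}\to M$. Then $N_{i_{\alpha+1}}\to M\to N$ would factor through $N_{i_\alpha}\to N$, contradicting $(*)$. So $M$ has rank $\lambda^+$.

*Suppose that $\lambda$ is singular, and hence $\mu$-closed.* Then $M=N_{i_\lambda}$ is $\lambda^+$-presentable, and $|UM|\ge|X_{i_\lambda}|\ge\lambda$ by $(*)$. If its rank $\theta$ were less than $\lambda^+$, then $\theta<\lambda$, because $\theta$ is regular. Lemma 4(b) and (F3) would give $|UM|\le(\theta+\kappa)^{<\mu}<\lambda$, a contradiction. So $M$ has rank $\lambda^+$. ∎

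## 3. Proof of Corollary 2

Only the usual computation of powers under SCH remains (compare [J, 5.22]).

**Lemma 5.** *Let $\mu\le\sigma=\sigma^{<\mu}\le\lambda$, and suppose that SCH holds at every singular cardinal in $(\sigma,\lambda]$. Then $\lambda^{<\mu}\le\lambda^+$. If $\operatorname{cf}\lambda\ge\mu$, then $\lambda^{<\mu}=\lambda$.*

*Proof.* We use induction on $\lambda$. The case $\lambda=\sigma$ is given. If $\lambda>\sigma$, the induction hypothesis yields $\theta^{<\mu}\le\lambda$ for all $\theta<\lambda$. So $\lambda$ has only $\lambda$ bounded subsets of size $<\mu$. If $\operatorname{cf}\lambda\ge\mu$, every subset of size $<\mu$ is bounded. Otherwise every such subset is a union of $\operatorname{cf}\lambda$ bounded ones, and $2^{\operatorname{cf}\lambda}\le\sigma$, so $\lambda^{<\mu}\le\lambda^{\operatorname{cf}\lambda}=\lambda^+$. ∎

*Proof of Corollary 2.* Choose $\rho\ge\kappa$ above which SCH holds, and put $\sigma=2^\rho$. Let $\lambda>\sigma$. If $\lambda$ is singular, Lemma 5 gives $\theta^{<\mu}\le(\theta+\sigma)^+<\lambda$ for all $\theta<\lambda$. Thus $\lambda$ is regular or $\mu$-closed. If $\operatorname{cf}\lambda\ge\mu$, the same lemma gives $\lambda^{<\mu}=\lambda$. Now apply Theorem 1. ∎

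## 4. Proof of Theorem 3

An object of $\mathcal C_\mu$ is a pair $(X,P)$, where $X$ is a set and $P\subseteq[X]^{<\mu}$ is *cofinal*: every subset of $X$ of size $<\mu$ is contained in a member of $P$. A morphism $(X,P)\to(Y,Q)$ is an injection $f:X\to Y$ such that $f[p]\in Q$ for all $p\in P$. This category is large, and its morphisms are monomorphisms.

**Colimits.** Given a $\mu$-directed diagram $(X_i,P_i)$, let $X$ be the colimit of the sets $X_i$. Let $P$ consist of the images of the members of all the $P_i$. Any subset of $X$ of size $<\mu$ comes from a single $X_i$. Hence $P$ is cofinal, and the map out of $X$ induced by any cocone is injective. So $(X,P)$ is the colimit.

**Presentability.** *For regular $\theta\ge\mu$, the object $(X,P)$ is $\theta$-presentable if and only if $|P|<\theta$.*

Suppose that $|P|<\theta$. Then $X=\bigcup P$ also has size $<\theta$. Given a morphism from $(X,P)$ to a $\theta$-directed colimit, the images of all the points of $X$ and all the members of $P$ appear at a single stage. The morphism factors through that stage, and does so uniquely because the colimit maps are monic.

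Conversely, suppose that $(X,P)$ is $\theta$-presentable. Add a new point to form $Y=X\sqcup\{\infty\}$, and let
$$Q=\{q\in[Y]^{<\mu}:\infty\in q\}.$$
This family is cofinal in $[Y]^{<\mu}$ and disjoint from $P$. The object $(Y,Q\cup P)$ is the $\theta$-directed colimit of the objects $(Y,Q\cup S)$ for $S\in[P]^{<\theta}$. The inclusion $(X,P)\to(Y,Q\cup P)$ factors through one of them. This forces $P\subseteq S$, so $|P|<\theta$.

**Accessibility.** Every $(X,P)$ is the $\mu$-directed union of the objects $(p,S)$ with $p\in S\subseteq P\cap\mathcal P(p)$ and $|S|<\mu$. These objects are $\mu$-presentable and have only a set of isomorphism types. So $\mathcal C_\mu$ is $\mu$-accessible.

**Internal sizes.** Let $\lambda>2^{<\mu}$. By the above, $(X,P)$ has internal size $\lambda$ exactly when $|P|=\lambda$. In that case $|X|\ge\mu$. Each member of $P$ has at most $2^{<\mu}$ subsets, so cofinality gives
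$$\lambda=|P|\le|X|^{<\mu}\le|P|\cdot2^{<\mu}=\lambda .$$
Thus $\lambda^{<\mu}=\lambda$ by (F3). Conversely, if $\lambda^{<\mu}=\lambda$, then $(\lambda,[\lambda]^{<\mu})$ has internal size $\lambda$.

**Part (a).** By König's theorem, $\mathcal C_{\aleph_1}$ omits every internal size $\lambda>2^{\aleph_0}$ of countable cofinality.

**Part (b).** One direction is Corollary 2. For the other we use Silver's theorem in the following form [J, Lemma 8.14].

> Let $\lambda$ be singular of uncountable cofinality $\delta$, with $\theta^\delta<\lambda$ for all $\theta<\lambda$. Let $(\lambda_\alpha)_{\alpha<\delta}$ be a continuous, strictly increasing sequence of cardinals with limit $\lambda$. If $\lambda_\alpha^{\operatorname{cf}\lambda_\alpha}=\lambda_\alpha^+$ for a stationary set of $\alpha$, then $\lambda^\delta=\lambda^+$.

Assume only that $\mathcal C_{\aleph_1}$ has objects of all sufficiently large regular internal sizes. Then there is an infinite $\rho$ such that
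$$\theta^{\aleph_0}\le(\theta^+)^{\aleph_0}=\theta^+\qquad\text{for all }\theta\ge\rho.\tag{$**$}$$
We show by induction that SCH holds at every singular $\lambda>2^\rho$. Put $\delta=\operatorname{cf}\lambda$. If $2^\delta\ge\lambda$, then $\lambda^+\le\lambda^\delta=2^\delta$, so SCH holds at $\lambda$. If $\delta=\omega$, it holds by $(**)$.

Otherwise $\sigma=2^{\delta+\rho}<\lambda$. The induction hypothesis and Lemma 5, with $\mu=\delta^+$, give $\theta^\delta\le\theta^+<\lambda$ for $\sigma\le\theta<\lambda$. Choose $(\lambda_\alpha)$ as in Silver's theorem, with $\lambda_0\ge\rho$. By $(**)$, the required equality holds at every $\alpha<\delta$ of cofinality $\omega$, and these form a stationary set. Hence $\lambda^\delta=\lambda^+$. ∎

Foreman and Woodin [FW] showed, relative to large cardinals, that it is consistent that $2^\lambda>\lambda^+$ for every infinite $\lambda$. In such a model SCH fails at every singular strong limit cardinal. Granting the consistency of those large cardinals, the conclusion of (3) is therefore not provable in ZFC.

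Theorems 1 and 3 show that, for sufficiently large $\lambda$ that are regular or $\mu$-closed, $\lambda^{<\mu}=\lambda$ is exactly the condition that guarantees an object of internal size $\lambda$. We do not decide the case of singular $\lambda=\theta^{<\mu}$ with $\theta<\lambda$. That case is not covered by [LRV3] either, and under ESCH it does not occur for large $\lambda$.

## 5. Filtrations without retracts

The other principal result of [LRV3, 8.8 and 8.9] concerns accessible categories with directed colimits. It says that every object of sufficiently high rank is *a retract of* the colimit of a chain of objects of smaller rank. We remove the retract, in the generality considered there.

Call an infinite cardinal $\chi$ *$\mu$-good* if every subset of size $<\chi$ of a $\mu$-directed poset lies in a $\mu$-directed subset of size $<\chi$. Every infinite cardinal is $\aleph_0$-good. More generally, $\chi$ is $\mu$-good if $\chi=\mu$, or if $\mu\triangleleft\chi$ in the notation of [LRV3]; see [AR, 2.11].

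**Theorem 6.** *Let $\mu,\theta\le\lambda$, with $\mu$ and $\theta$ regular, and suppose that $\lambda$ and $\lambda^+$ are $\mu$-good. In a category with $\mu$-directed colimits, let $M$ be a $\lambda^+$-presentable object that is a $\mu$-directed colimit of $\theta$-presentable objects. Then $M$ is the colimit of a chain of length $\operatorname{cf}\lambda$ of objects of rank at most $\lambda$.*

The main step, $M\cong M_L$ below, extends [MP, 2.3.11], which treats $\theta=\mu$.

*Proof.* Let $I$ index the given diagram. For a $\mu$-directed $J\subseteq I$, let $M_J$ be the colimit over $J$, with canonical maps $p_J:M_J\to M$ and $d_{JJ'}:M_J\to M_{J'}$ for $J\subseteq J'$.

The $\mu$-directed subsets of size $\le\lambda$ form a $\lambda^+$-directed family $\mathcal D$ covering $I$. Thus $M=\operatorname{colim}_{J\in\mathcal D}M_J$, and these $M_J$ are $\lambda^+$-presentable. Choose $J_0\in\mathcal D$ and $s:M\to M_{J_0}$ with $p_{J_0}s=\mathrm{id}$. For $J\in\mathcal D$ containing $J_0$, put $s_J=d_{J_0J}\,s$, so that $p_Js_J=\mathrm{id}$.

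The endomorphisms $\mathrm{id}$ and $s_Jp_J$ of $M_J$ become equal after composition with $p_J$. Since $M_J$ is $\lambda^+$-presentable, there is $J'\supseteq J$ in $\mathcal D$ with $d_{JJ'}=s_{J'}p_J$. Build an increasing sequence $(J_\alpha)_{\alpha<\mu}$ in $\mathcal D$ with $J_{\alpha+1}=J_\alpha'$. Its union $L$ belongs to $\mathcal D$, and
$$s_Lp_L\,d_{J_\alpha L}=s_Lp_{J_\alpha}=d_{J_\alpha L}\qquad(\alpha<\mu).$$
The maps $d_{J_\alpha L}$ form a colimit cocone by (F2), so $s_Lp_L=\mathrm{id}$. Hence $M\cong M_L$.

Finally, write $L=\bigcup_{\xi<\operatorname{cf}\lambda}S_\xi$ with $|S_\xi|<\lambda$. Recursively choose a $\mu$-directed $L_\xi\subseteq L$ of size $<\lambda$ containing $S_\xi$ and all earlier $L_\eta$. Then $M\cong\operatorname{colim}_\xi M_{L_\xi}$. By (F1), the rank of $M_{L_\xi}$ is at most $\max(\theta,|L_\xi|^+)\le\lambda$. ∎

**Corollary 7.** *In a $\theta$-accessible category with directed colimits, every object that is not $\theta$-presentable is the colimit of a chain of objects of strictly smaller rank.*

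*Proof.* Let $M$ have rank $\rho>\theta$, and write it as a directed colimit of $\theta$-presentable objects. Since $\rho$ is regular and $\aleph_0$-good, $M$ is a retract of $M_J$ for some directed $J$ of size $<\rho$. By (F1), $\rho\le\max(\theta,|J|^+)$. So $\rho=\lambda^+$ with $\lambda=|J|\ge\theta$, as also shown in [BR, 4.2]. Apply Theorem 6 with $\mu=\aleph_0$. ∎
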